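\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\R{\mathbb{R}}
\newcommand\ud{\underline}
\newcommand\step[1]{\par\smallskip{\it #1}}

\begin{document}

\begin{center}{\Large\bf Asymptotic speeds for a diffusive prey-predator model}\\[2mm]
{\Large\bf with two free boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We study the Lotka-Volterra prey-predator model of Wang and Zhang, in which each species spreads through its own Stefan front, with no restriction on the reaction and diffusion coefficients. Every solution is shown to approach constant equilibria outside layers of bounded width around the two fronts. For large moving parameters we determine the speeds of both fronts and their logarithmic corrections, apart from a thin window in one critical case, and we find a range in which the fronts lock together. For fixed moving parameters we show that the speeds can depend on the initial data. When the predation rate is small and two resonances are excluded, they do not, and both fronts converge to semi-waves.
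\end{quote}

\section{Introduction}

When a predator is released inside the range of its prey, both populations expand and each changes the pace of the other. One would like to know which species ends up in front, how fast each travels, and what is left behind them. To describe this situation, Wang and Zhang \cite{WZ} proposed the problem
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t-du_{xx}=u(a-u-bv), &t>0,\ 0<x<g(t),\\
v_t-v_{xx}=v(1-v+cu), &t>0,\ 0<x<h(t),\\
u_x(t,0)=v_x(t,0)=0, &t\ge0,\\
g'(t)=-\beta u_x(t,g(t)),\ \ h'(t)=-\mu v_x(t,h(t)),\ \ &t\ge0,\\
u=0\ \text{ for }x\ge g(t),\ \ v=0\ \text{ for }x\ge h(t), &t\ge0,\\
(u,v,g,h)=(u_0,v_0,g_0,h_0), &t=0.
\end{array}\right.
\end{equation}
Here $u$ is the prey and $v$ the predator. The coefficients $a,b,c,d$ and the moving parameters $\beta,\mu$ are positive, and $g_0\ge h_0>0$. The function $u_0\in C^2([0,g_0])$ is positive in $[0,g_0)$ with $u_0'(0)=u_0(g_0)=0$, and $v_0$ has the same properties on $[0,h_0]$.

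For one species, the speed of such a front is given by a semi-wave; see Du and Lin \cite{DL} and \cite{BDK,DMZ}. Exact speeds are also known for some competition models \cite{DWZ,DW}, where the system has a comparison principle. Problem \eqref{1.1} has none, and the best results on its speeds that we know are those of \cite[Section 6]{WZ}. They assume $a>b(1+ac)$ and concern the limit $\beta,\mu\to\infty$. If $da<1$, the speed of $h$ tends to $2$, and that of $g$ is placed between $2\sqrt{d[a-b(1+ac)]}$ and $2\sqrt{d(a-b)}$. If $d[a-b(1+ac)]>1+ac$, the speed of $g$ tends to $2\sqrt{da}$, and that of $h$ is placed between $2\sqrt{(1+ac)(1-bc)}$ and $2\sqrt{1+ac}$. In the remaining range neither speed is determined. Estimates for a ratio-dependent model were later given in \cite{Liu}. For prey-predator systems on the whole line we refer to \cite{DGGS,DGM,DJ,Jin,Lin}.

We remove the hypothesis $a>b(1+ac)$ and close these gaps. Our main result, Theorem \ref{t5}, shows that as $\beta,\mu\to\infty$ the speeds of $(g,h)$ tend to
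\begin{equation}\label{1.2}
\left\{\begin{array}{ll}
\big(2\sqrt{d(a-b)^+},\ 2\big)&\text{if }da<1,\\[1mm]
\big(2\sqrt{da},\ 2\sqrt{da}\big)&\text{if }1<da\le1+ac,\\[1mm]
\big(2\sqrt{da},\ 2\sqrt{1+ac}\big)&\text{if }da>1+ac.
\end{array}\right.
\end{equation}
It also gives the next term of each expansion, shows that $g-h$ is bounded when $1<da<1+ac$, and shows that for $da=1$ the answer depends on the ratio $\beta/\mu$. For all parameters, Theorem \ref{t3} describes the solution up to a bounded distance from the fronts. This extends \cite[Theorems 4.3(i) and 4.4]{WZ}, which need $bc<1$ and cover a smaller region.

One would like a formula for the speeds for every fixed $\beta$ and $\mu$. Theorem \ref{t61} shows that no formula in $a,b,c,d,\beta,\mu$ alone can exist. For small $b$, however, Theorem \ref{t62} shows that $g'$ and $h'$ generically converge to limits that do not depend on the initial data. We do not know whether $g(t)/t$ and $h(t)/t$ converge in all cases.

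Several ideas come from other work. Reducing a prey-predator system to one equation through a pointwise inequality between the densities is due to Ducrot and Jin \cite{DJ}; see also \cite{Jin}. We need a quantitative form of it, uniform in $\beta$ and $\mu$. We obtain this from a free boundary version of the same-time Harnack inequality of Bouin, Henderson and Ryzhik \cite{BHR}. The logarithmic correction is the one found by Brunet and Derrida \cite{BD} for scalar fronts with a cutoff and proved in \cite{DPK}. The Lyapunov argument for entire solutions appears in \cite{DGGS}, and locked fronts on the whole line were studied in \cite{HS}.

Section 2 collects known results, and Section 3 treats the long time behavior of $(u,v)$. Section 4 contains the uniform estimates. The speeds are studied for large moving parameters in Section 5 and for fixed ones in Section 6. Section 7 discusses the results, and a scalar lemma is proved in the appendix.

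\section{Preliminaries}

We extend $u$ and $v$ evenly in $x$, and let $(w,\rho,D,\nu,m)$ stand for either
\[(u,\,g,\,d,\,\beta,\,a-u-bv)\qquad\text{or}\qquad(v,\,h,\,1,\,\mu,\,1-v+cu).\]
By \cite[Lemma 2.1, Theorem 2.2]{WZ}, problem \eqref{1.1} has a unique global classical solution, $w>0$ for $|x|<\rho(t)$, and there is $M\ge1$, independent of $\beta$ and $\mu$, such that
\begin{equation}\label{bounds}
0\le w\le M,\qquad |m|\le M,\qquad 0\le\rho'\le M\nu .
\end{equation}
Put $\rho_\infty=\lim_{t\to\infty}\rho(t)$. For fixed $\beta,\mu$, local $L^p$ estimates in the variable $\rho(t)-x$ show that $w$ and $w_x$ are uniformly H\"older continuous in $\{t\ge1,\,|x|\le\rho(t)\}$, and
\begin{equation}\label{reg}
\sup_{t\ge1}\|w(t,\cdot)\|_{C^{3/2}([-\rho(t),\rho(t)])}<\infty .
\end{equation}
Sequences of translates therefore have locally uniformly convergent subsequences, and we pass to these without comment.

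The derivative $w_x$ jumps by $\rho'/\nu$ at $\pm\rho(t)$. Hence, as distributions on $(0,\infty)\times\R$,
\begin{equation}\label{dist}
w_t-Dw_{xx}=mw-\frac D\nu\,\rho'(t)\big(\delta_{\rho(t)}+\delta_{-\rho(t)}\big).
\end{equation}
In particular $w_t-Dw_{xx}\le Mw$ on the whole line. Let $G_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/(4\tau)}$. Since $v(1-v)\le1-v$, \eqref{dist} also gives
\begin{equation}\label{vup}
v(t,\cdot)\le1+Me^{-t}+cM\int_0^te^{-\tau}\,G_\tau*u(t-\tau,\cdot)\,d\tau .
\end{equation}

\begin{prop}[\cite{BDK,DL,DMZ}]\label{p1}
For $\nu,D,\theta>0$ there is a unique pair $(q,k)$, with $k=k(\nu,D,\theta)\in(0,2\sqrt{D\theta})$, such that
\[Dq''-kq'+q(\theta-q)=0,\ \ q'>0\ \text{ in }[0,\infty),\qquad q(0)=0,\ \ \nu q'(0)=k,\ \ q(\infty)=\theta.\]
The speed $k$ is continuous and strictly increasing in $\nu$ and $\theta$. Every solution of the one-species problem $(m=\theta-w)$ with $\rho_\infty=\infty$ satisfies $\rho(t)/t\to k$ and $\sup_{0\le x\le\rho(t)}|w(t,x)-q(\rho(t)-x)|\to0$.
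\end{prop}

By scaling, $k(\nu,D,\theta)=\sqrt{D\theta}\,k(\nu\theta/D,1,1)$. We set $k=0$ for $\theta\le0$.

\begin{prop}[\cite{LZ}]\label{p2}
Let $W$ be a bounded positive solution of
\[W_t=DW_{yy}-\nu W_y(t,0)W_y+W(\theta-W)\ \ \ (t\in\R,\ y>0),\qquad W(t,0)=0,\]
such that $W\to\theta$ as $y\to\infty$, uniformly in $t$. Then $W(t,y)\equiv q(y)$.
\end{prop}

As in \cite{WZ}, put $\bar k_\beta=k(\beta,d,a)$, $\ud k_\mu=k(\mu,1,1)$ and $\bar k_\mu=k(\mu,1,1+ac)$. We use the following facts from \cite[Section 3, Theorems 4.1 and 5.1]{WZ}. As $t\to\infty$, $u\le a+o(1)$ and $v\le1+ac+o(1)$ uniformly. If $\rho_\infty<\infty$, then $w\to0$ uniformly. If $h_0\ge\pi/2$ or $\mu$ is large, then $h_\infty=\infty$, even in the absence of prey. Finally,
\begin{equation}\label{rough}
\limsup_{t\to\infty}\frac{g(t)}t\le\bar k_\beta,\qquad
\limsup_{t\to\infty}\frac{h(t)}t\le\bar k_\mu,\qquad
\liminf_{t\to\infty}\frac{h(t)}t\ge\ud k_\mu\ \text{ if }h_\infty=\infty .
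\end{equation}

The comparison principle for one Stefan problem (cf.\ \cite{DL}) will mostly be applied to travelling profiles $\Phi(x-st-x_0)$, in a region to the right of a line in the $(t,x)$ plane. Here $\Phi$ is positive and of class $W^{2,\infty}$ to the left of a point $y_1$, and zero from $y_1$ on. Suppose that $m\le F(w)$ wherever $w>0$ in the region, with $wF(w)$ locally Lipschitz, and that
\[D\Phi''+s\Phi'+\Phi F(\Phi)\le0\ \text{ for }y<y_1,\qquad \nu|\Phi'(y_1-)|\le s.\]
If $w\le\Phi$ initially and on the left boundary, then $w\le\Phi$ throughout the region. The same holds with the inequalities reversed.

\begin{lem}\label{spread}
If $a>b$ and $g(t_0)>\frac\pi2\sqrt{d/(a-b)}$ for some $t_0$, then $g_\infty=\infty$.
\end{lem}
\begin{proof}
Otherwise $u\to0$, and \eqref{vup} gives $a-u-bv\ge a-b-o(1)$. For large $t$, a small multiple of $\cos\frac{\pi x}{2g(t_0)}$ is then a lower solution on $|x|\le g(t_0)$. This contradicts $u\to0$.
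\end{proof}

\section{Long time behavior of $(u,v)$}

In this section all parameters are fixed and arbitrary. We first show that a front cannot cross favorable ground without leaving a population of definite size there.

\begin{lem}\label{pers}
Let $\theta,\delta>0$, let $\ell\ge1$ satisfy $3D(\frac\pi{2\ell})^2\le\frac\theta2$, and let $T\ge1$ satisfy $\rho(T)\ge\ell$. There is $\eta>0$ with the following property. Let $t_1\ge T$ and $0\le x_0\le\rho(t_1)-\ell$. Suppose that
\begin{equation}\label{H}
\max_Iw(t,\cdot)\le\delta\quad\Longrightarrow\quad\min_Im(t,\cdot)\ge\theta
\end{equation}
for all $t\in[T,t_1]$ and all intervals $I\subset[x_0-\ell-1,x_0+\ell]\cap[-\rho(t),\rho(t)]$ of length $2\ell$. Then
\[\max_{|x-x_0|\le\ell}w(t_1,x)\ge\eta.\]
For $x_0>\rho(T)$, $\eta$ depends only on $D,\nu,\theta,\delta,\ell$ and a bound for the norm in \eqref{reg} over $t\ge T$.
\end{lem}

\begin{proof}
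Let $t_0$ be the first time $t\ge T$ with $\rho(t)\ge x_0+\ell-1$. For $t\in[t_0,t_1]$ put
\[\xi(t)=\min\{x_0,\rho(t)-\ell\},\qquad I(t)=[\xi-\ell,\xi+\ell],\qquad J(t)=\int_{I(t)}w(t,x)\vp(x-\xi)\,dx,\]
where $\vp(y)=\cos^2\alpha y$ and $\alpha=\pi/(2\ell)$. Since $\vp=\vp'=0$ at $\pm\ell$,
\[J'=\int_{I(t)}w\,(D\vp''-\xi'\vp'+m\vp)\,dx\quad\text{a.e.}\]
If $0\le\xi'\le D\alpha$, then $D\vp''-\xi'\vp'\ge D\alpha^2(1-4\vp)\ge-3D\alpha^2\vp$.

Because $w$ is bounded and $\vp$ vanishes quadratically, $\int_{I(t)}w\le CJ^{1/3}$. Interpolation with \eqref{reg} gives $\|w\|_{C^1(I(t))}\le CJ^{1/15}$. Moreover $\xi'=0$ unless $\rho(t)\in I(t)$, so the Stefan condition gives $\xi'\le CJ^{1/15}$. By \eqref{H}, there is thus $\eta_0>0$ such that $J'\ge\theta J/2$ whenever $J\le\eta_0$.

It suffices to bound $J(t_1)$ from below when $J(t_1)<\eta_0$. In that case $J(t)\le J(t_1)e^{-\theta(t_1-t)/2}$ on $[t_0,t_1]$. If $t_0=T$, then $J(t_1)\ge J(T)$, which is bounded below uniformly in $\xi(T)\in[0,\rho(T)-\ell]$. If $t_0>T$, which is the case when $x_0>\rho(T)$, then
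\[1=\xi(t_1)-\xi(t_0)\le C\int_{t_0}^{t_1}J^{1/15}dt\le CJ(t_1)^{1/15}.\qedhere\]
\end{proof}

Put $(A,B)=\big(\frac{a-b}{1+bc},\frac{1+ac}{1+bc}\big)$ if $a>b$, and $(A,B)=(0,1)$ if $a\le b$.

\begin{theo}\label{t3}
For every solution of \eqref{1.1} and every $\ep>0$, there are $L,T>0$ such that for $t\ge T$:

{\rm(i)} $|u-A|+|v-B|\le\ep$ if $0\le x\le\min\{g(t),h(t)\}-L$;

{\rm(ii)} $|u-a|\le\ep$ if $h(t)+L\le x\le g(t)-L$;

{\rm(iii)} $|v-1|\le\ep$ if $g(t)+L\le x\le h(t)-L$;

{\rm(iv)} $v\ge1-\ep$ if $0\le x\le h(t)-L$.

\noindent If $a>b$, then $u$ also has a positive lower bound on $\{t\ge T,\ 0\le x\le g(t)-L\}$.
\end{theo}

\begin{proof}
It is enough to identify the limits $(\tilde u,\tilde v)$ of $(u,v)(t+t_n,x+x_n)$, where $t_n\to\infty$ and $x_n$ lies in the stated region with $L=L_n\to\infty$. If $\rho(t_n)-x_n\to\infty$, then $\tilde w$ solves its equation in $\R^2$, because $\rho'$ is bounded. If in addition Lemma \ref{pers} applies, then $\max_{|x-x_0|\le\ell}\tilde w(t,x)\ge\eta$ for all $(t,x_0)$, and Harnack's inequality gives $\inf\tilde w>0$.

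\step{Step 1: Proof of {\rm(ii)--(iv)}.} For $v$, \eqref{H} always holds with $\theta=\delta=1/2$. So $\inf\tilde v>0$, and comparison with the logistic ODE gives $\tilde v\ge1$. In case (iii) we have $\tilde u=0$, hence $\tilde v\equiv1$. Since $h$ is nondecreasing, \eqref{H} holds for $u$ with $\theta=\delta=a/2$ whenever $x_0\ge h(t_1)+\ell+1$. This gives (ii) in the same way.

\step{Step 2: Persistence of $u$ when $a>b$ and $g_\infty=\infty$.} Take $\theta=(a-b)/2$. We claim that, for some $\delta$ and $T$, \eqref{H} holds for all $t\ge T$ and all $I\subset[-g(t),g(t)]$ of length $2\ell$. If not, there are $t_n\to\infty$ and such intervals $I_n$, with centers $x_n\ge0$, for which
\[\max_{I_n}u(t_n,\cdot)\to0,\qquad\min_{I_n}(a-u-bv)(t_n,\cdot)<\theta.\]
The functions $g(t+t_n)-x_n$ tend to a nondecreasing $\tilde g$, possibly $+\infty$, with $\tilde g(0)\ge\ell$. The limit $\tilde u$ solves a linear equation with bounded coefficients in $\{x<\tilde g(t)\}$, vanishes elsewhere, and has $\tilde u(0,0)=0$. By the strong maximum principle $\tilde u=0$ for $t\le0$. Then \eqref{vup} and dominated convergence give $\max_{I_n}v(t_n,\cdot)\le1+o(1)$, a contradiction. The claim, Lemma \ref{pers} and Harnack's inequality prove the last assertion of the theorem.

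\step{Step 3: Proof of {\rm(i)}.} If $a\le b$, then $\tilde v\ge1$ gives $\tilde u_t-d\tilde u_{xx}\le-\tilde u^2$ in $\R^2$. So $\tilde u\equiv0$ and $\tilde v\equiv1$.

If $a>b$, then $(\tilde u,\tilde v)$ takes values in a compact subset of $(0,\infty)^2$. Put
\[H_1=c\Big(\tilde u-A-A\ln\frac{\tilde u}A\Big),\qquad H_2=b\Big(\tilde v-B-B\ln\frac{\tilde v}B\Big).\]
These functions are nonnegative. The interaction terms cancel, and for some $\kappa>0$,
\[(H_1+H_2)_t-(dH_1+H_2)_{xx}\le-c(\tilde u-A)^2-b(\tilde v-B)^2\le-2\kappa(H_1+H_2).\]
Let $\chi(x)=1/\cosh\lambda x$ with $\lambda^2\max\{d,1\}=\kappa$, so that $\chi''\le\lambda^2\chi$. Then $H(t)=\int_\R(H_1+H_2)\chi\,dx$ is bounded on $\R$ and satisfies $H'\le-\kappa H$. Hence $H\equiv0$.
\end{proof}

\begin{cor}\label{lead}
If $g-h\to\infty$, then $g'(t)\to\bar k_\beta$. If $h-g\to\infty$, then $h'(t)\to\ud k_\mu$ and $\limsup_{t\to\infty}g(t)/t\le k(\beta,d,a-b)$.
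\end{cor}
\begin{proof}
For the leading species, Theorem \ref{t3} shows that every limit of $w(t+t_n,\rho(t+t_n)-y)$ satisfies the hypotheses of Proposition \ref{p2}. This gives the limit of $\rho'$. If $h-g\to\infty$, then $v\ge1-\ep$ on $[0,g(t)]$ for large $t$. Compare $u$ with the one-species problem for $\theta=(a-b)^++b\ep$, and let $\ep\to0$.
\end{proof}

\section{Estimates uniform in the moving parameters}

In Sections 4 and 5 the positive constants $C,N,\kappa$ and $\gamma\le1$, and those implied by $O(\cdot)$, may depend on $a,b,c,d$ and the initial data, but \emph{not} on $\beta,\mu$. Primed constants may also depend on $\beta,\mu$. We write
\[\hat w=w+\nu^{-1/2},\qquad \omega(\nu)=1-\frac{\pi^2}{2\ln^2\nu}.\]

\begin{lem}\label{har}
{\rm(i)} For $0<\tau\le t$, we have $G_{D\tau}*w(t-\tau,\cdot)\le Ce^{M\tau}\hat w(t,\cdot)$.

{\rm(ii)} For $t\ge1$, $\tau\ge0$ and $x,y\in\R$,
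\[w(t,y)^2\le C\exp\Big(C\tau+C\frac{|x-y|^2}{1+\tau}\Big)\,\hat w(t+\tau,x).\]

{\rm(iii)} Given $D_1,\kappa>0$, there are $C,\gamma$ such that $\int_0^te^{-\kappa\tau}G_{D_1\tau}*w(t-\tau,\cdot)\,d\tau\le C\hat w(t,\cdot)^\gamma$.
\end{lem}

\begin{proof}
(i) By \eqref{dist} and $m\ge-M$, the value of $e^{-M\tau}G_{D\tau}*w(t-\tau,\cdot)$ at $x$ exceeds $w(t,x)$ by at most
\[\frac D\nu\sum_\pm\int_0^\tau e^{-M\sigma}G_{D\sigma}\big(x\pm\rho(t-\sigma)\big)\,\rho'(t-\sigma)\,d\sigma .\]
We have $e^{-M\sigma}G_{D\sigma}(z)\le C\sigma^{-1/2}e^{-|z|\sqrt{M/D}}$. For $\sigma\le1/\nu$ use $\rho'\le M\nu$. For $\sigma\ge1/\nu$ use $\sigma^{-1/2}\le\nu^{1/2}$ and take $z=x\pm\rho(t-\sigma)$ as the variable of integration. Each part of the integral is at most $C\nu^{1/2}$, which proves (i).

(ii) We have $w(t,\cdot)\le e^MG_D*w(t-1,\cdot)$. By the Cauchy-Schwarz inequality and $w\le M$,
\[w(t,y)^2\le Me^{2M}\,\big(G_{D(1+\tau)}*w(t-1,\cdot)\big)(x)\int_\R\frac{G_D(y-z)^2}{G_{D(1+\tau)}(x-z)}\,dz.\]
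Since $(x-z)^2\le\frac32(y-z)^2+3(x-y)^2$, the last integral is at most $C\sqrt{1+\tau}\exp\frac{3|x-y|^2}{4D(1+\tau)}$. Now apply (i).

(iii) Take $\gamma<\min\{1,D/D_1,\kappa/M\}$. The integral of $(G_{D_1\tau}G_{D\tau}^{-\gamma})^{1/(1-\gamma)}$ over $\R$ is finite and independent of $\tau$. So H\"older's inequality gives $G_{D_1\tau}*w\le C(G_{D\tau}*w)^\gamma$. Apply (i) and integrate in $\tau$.
\end{proof}

Taking $t=\tau=1$ in (i), we see that $u(1,0)\ge\kappa$ for $\beta\ge N$, and that $g(1)\to\infty$ as $\beta\to\infty$, uniformly in $\mu$. The next lemma says that the prey is close to its capacity wherever the predator is scarce.

\begin{lem}\label{deficit}
Let $\mu\ge N$ and $g_\infty=\infty$. There are $T',\ell'$ such that
\[a-u\le C\hat v^\gamma\qquad\text{for }t\ge T',\ |x|\le g(t)-\ell'.\]
\end{lem}

\begin{proof}
{\it Step 1.} We show that $\max\{u,v\}\ge\kappa$ in a region $\Omega=\{t\ge T_1',\ |x|\le g(t)-\ell_1'\}$. Take $\ell,T$ as in Lemma \ref{pers} for $w=u$ and $\theta=\delta=a/4$, and put $R=\ell+1$. Fix $(t,x)$ with $x\ge0$.

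Suppose that $v(t_0,y)\ge a/(2b)$ at some point of $[1,t]\times[x-R,x+R]$. By Lemma \ref{har}(ii) with $\tau=0$, for $\mu\ge N$ we have $v(t_0,\cdot)\ge\kappa$ on $[x-\pi,x+\pi]$, and we may take $\kappa\le1/2$. The function $\kappa\cos((\cdot-x)/2)$ is a stationary lower solution on this interval, so $v(t,x)\ge\kappa$.

Otherwise $a-u-bv\ge a/2-u$ on that rectangle. Suppose $t-\tau'\ge T$ and $g(t-\tau')\ge x+R$. By Lemma \ref{pers} and \eqref{reg}, $u(t-\tau',\cdot)$ lies above a tent function centered in $[x-\ell,x+\ell]$, whose height and half-width (at most $1$) do not depend on $(t,x)$. Consider the equation $z_t-dz_{xx}=z(a/2-z)$ on $[x-R,x+R]$ with zero boundary values. Uniformly for this compact family of tents as initial data, its solution converges to the positive steady state, which depends only on $a,d$. So $u(t,x)\ge\kappa$ if $\tau'$ is large enough, independently of $(t,x)$. We take $T_1'=T+\tau'$ and $\ell_1'=R+M\beta\tau'$.

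\step{Step 2.} The function $p=a-u$ satisfies $p_t-dp_{xx}=-up+buv$ in $\Omega$. Where $p>0$ we have $-up\le-\kappa p+av$, whether $u\ge\kappa$ or $v\ge\kappa$. Thus $p_t-dp_{xx}+\kappa p\le Cv$ there. Choose $\lambda'>0$ with $M\beta\lambda'+d\lambda'^2\le\kappa$. The maximum principle in $\Omega$ gives
\[p\le ae^{-\kappa(t-T_1')}+2ae^{-\lambda'(g(t)-\ell_1')}\cosh\lambda'x+C\int_0^te^{-\kappa\tau}G_{d\tau}*v(t-\tau,\cdot)\,d\tau .\]
The last term is at most $C\hat v^\gamma$ by Lemma \ref{har}(iii). The first two are at most $\mu^{-\gamma/2}\le\hat v^\gamma$ once $t$ and $g(t)-|x|$ are large.
\end{proof}

We now construct travelling lower and upper solutions.

\begin{lem}\label{low}
Fix $D,\theta,K,\kappa>0$ and $\gamma\in(0,1]$. For all large $\nu$ there are $s=2\sqrt{D\theta}\,\omega(\nu)+O(\ln^{-3}\nu)$ and $\Phi\in W^{2,\infty}((-\infty,0))$ such that $0<\Phi\le\kappa$ for $y<0$, $\Phi(0)=0$, $\nu|\Phi'(0)|>s$ and
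\[D\Phi''+s\Phi'+\Phi\big(\theta-K(\Phi+\nu^{-1/2})^\gamma\big)\ge0.\]
\end{lem}

\begin{proof}
A rescaling, which changes $K$ and multiplies $\nu$ by a constant, reduces the proof to $D=\theta=1$. For a small $\ep$, independent of $\nu$, put
\[L=\ln\frac{\ep\nu}2-1,\qquad\theta_1=1-K\nu^{-\gamma/2},\qquad\lambda=\sqrt{\theta_1-\pi^2/L^2},\qquad s=2\lambda,\qquad\delta=\frac\gamma4 .\]
Then $s$ has the stated expansion, and $1/2\le\lambda<1$ for large $\nu$. Let
\[z(y)=\frac{2L}\pi\sin\frac{\pi y}L+e^{-\delta y},\qquad\Phi(y)=\ep e^{-\lambda y}z(y).\]
The first positive zero $y_1$ of $z$ lies in $(L,L+1)$, and $z'(y_1)\le-1$. So $\nu|\Phi'(y_1)|\ge\nu\ep e^{-L-1}=2>s$. On $[0,y_1]$ we have $z\le1+2y$ and $\Phi\le2\ep$. If $\ep$ is small, then
\[\Phi''+s\Phi'+\theta_1\Phi-K\Phi^{1+\gamma}\ge\ep e^{-\lambda y}\big(\delta^2e^{-\delta y}-K\ep^\gamma(1+2y)^2e^{-2\delta y}\big)\ge0.\]
This implies the required inequality. Since $\Phi'(0)=\ep(2-\delta-\lambda)>0$, the maximum of $\Phi$ on $[0,y_1]$ is attained at an interior point $y_0$. Redefine $\Phi=\Phi(y_0)$ for $y\le y_0$; this small constant also satisfies the inequality. Finally translate $y_1$ to $0$.
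\end{proof}

For $s\ge3/2$ and $L\ge4$, let
\[\Psi(y)=MLe^{-sy/2}\sin\frac{\pi(y+2)}L\ \ \text{ for }0\le y\le L-2,\qquad\Psi(y)=0\ \ \text{ for }y\ge L-2.\]
Then $\Psi$ is nonincreasing, $\Psi(0)\ge M$, and $\Psi\le\pi M(y+2)e^{-sy/2}\le Ce^{-y/2}$. For $D=1$ and $m\le m_0$, it is a travelling upper solution of speed $s$ provided that
\begin{equation}\label{upc}
\frac{s^2}4+\frac{\pi^2}{L^2}\ge m_0,\qquad\pi M\nu\,e^{-s(L-2)/2}\le s .
\end{equation}
For $m_0=1$ and large $\nu$, these hold with $L=\ln(\pi M\nu)+3$ and $s=2\sqrt{1-\pi^2/L^2}$. Comparing the semi-wave $q(kt-x)$ with $\Psi$ and with $\Phi$, and rescaling, we obtain for fixed $D,\theta>0$
\begin{equation}\label{kexp}
k(\nu,D,\theta)=2\sqrt{D\theta}\,\omega(\nu)+O(\ln^{-3}\nu)\qquad\text{as }\nu\to\infty .
\end{equation}

\section{Asymptotic speeds of $g,h$ for large moving parameters}

Let $S(\rho)$ be the interval $[\liminf_{t\to\infty}\rho(t)/t,\ \limsup_{t\to\infty}\rho(t)/t]$. We write $S(\rho)=s+O(\ep)$ if both of its ends have this form. By Theorem \ref{t3}, $v$ stays away from zero up to a bounded distance from $h$, and so does $u$ with respect to $g$ when $a>b$. The estimates below therefore also give the spreading speeds of these densities.

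\begin{theo}\label{t5}
Let $a,b,c,d>0$ and the initial data be given. There are $N,P>0$ such that the following hold for all $\beta,\mu\ge N$.

{\rm(i)} If $da<1$, or if $da=1$ and $a\beta<d\mu$, then $h-g\to\infty$ and $h'(t)\to\ud k_\mu$. If $a\le b$, then $g(t)/t\to0$. If $a>b$, then
\[S(g)=2\sqrt{d(a-b)}\,\omega(\beta)+O(\ln^{-3}\beta).\]

{\rm(ii)} If $1<da<1+ac$, then $g-h$ is bounded and
\[S(g)=S(h)=2\sqrt{da}\,\omega(\beta)+O(\ln^{-3}\beta).\]

{\rm(iii)} If $da=1+ac$, then with $\nu=\min\{\beta,\mu\}$,
\[S(g)=2\sqrt{da}\,\omega(\beta)+O(\ln^{-3}\beta),\qquad S(h)=2\sqrt{da}\,\omega(\nu)+O(\ln^{-3}\nu).\]

{\rm(iv)} If $da>1+ac$, then $g-h\to\infty$, $g'(t)\to\bar k_\beta$ and
\[S(h)=2\sqrt{1+ac}\,\omega(\mu)+O(\ln^{-3}\mu).\]

{\rm(v)} If $da=1$ and $\mu\le\beta(\ln\beta)^{-P}$, then $g-h$ is bounded and
\[S(g)=S(h)=2\omega(\beta)+O\big((\ln\ln\beta)\ln^{-3}\beta\big).\]
\end{theo}

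\begin{proof}
We take $N$ so large that $h_\infty=\infty$, and divide the proof into five steps.

\step{Step 1: Proof of {\rm(i)}.} Here $\bar k_\beta<\ud k_\mu$, by \eqref{kexp} if $da<1$ and by scaling if $da=1$. So $h-g\to\infty$ by \eqref{rough}. In view of Corollary \ref{lead} and \eqref{kexp}, only the lower bound for $g$ when $a>b$ remains.

Since $g(1)$ is large, $g_\infty=\infty$ by Lemma \ref{spread}. By \eqref{vup}, Lemma \ref{har}(iii) and Theorem \ref{t3}, there is $T'$ such that
\[a-u-bv\ge a-b-C\hat u^\gamma,\qquad u(t,0)\ge A/2\qquad\text{for }t\ge T'.\]
Take $s,\Phi$ from Lemma \ref{low} with $\theta=a-b$ and $\kappa=A/2$. Then $u\ge\Phi(x-s(t-T'))$ for $x\ge0$, so $g(t)\ge s(t-T')$.

\step{Step 2: A curve ahead of which both densities are small.} Let $3/2\le s\le C$, $0<\eta\le\min\{1/2,u(1,0)\}$ and $L\ge4$ satisfy \eqref{upc} with $\nu=\mu$ and $m_0=1+c\eta$. They will be chosen in Steps 3 and 4. Put $Y(0)=g_0+M+d+\ln(2M/\eta)$. Since $u\le Me^{(M+d)t+g_0-x}$, we have $u<\eta$ for $t\le1$ and $x\ge Y(0)$.

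Let $Y$ move with speed $s$ until the first time $t_1>1$ at which $\max_{x\ge Y}u=\eta$. Let $x_1$ be the largest point with $u(t_1,x_1)=\eta$, restart from $Y(t_1)=x_1+1$, and repeat. This defines $(t_n,x_n)$ for $n\ge1$; if the process stops, the next time is $\infty$. The times do not accumulate, since $x_n+1\le x_{n+1}<g(t_{n+1})$. Put $(t_0,x_0)=(1,0)$. Then $Y$ is increasing, $Y(t)\ge st$, $u<\eta$ for $x\ge Y(t)$, and
\begin{equation}\label{seed}
u(t_n,x_n)\ge\eta,\qquad0\le Y(t_n)-x_n\le C|\ln\eta|\qquad(n\ge0).
\end{equation}
For $x\ge Y(t)$ we have $1-v+cu\le1+c\eta$. Comparison between consecutive jumps gives $v\le\Psi(x-Y(t))$ there, and the inequality survives each jump because $\Psi$ is nonincreasing. Hence
\begin{equation}\label{vY}
h(t)\le Y(t)+L,\qquad v(t,x)\le Ce^{-(x-Y(t))/2}\qquad(t\ge0,\ x\in\R).
\end{equation}

\step{Step 3: The prey when $da>1$.} Fix $s\in(2,2\sqrt{da})$ and $\eta$, independent of $\beta,\mu$, with $1+c\eta\le s^2/4<d(a-2\eta)$. Then \eqref{upc} holds for some $L=L(\mu)$. By \eqref{vY} we can fix $R$, independent of $\beta,\mu$, such that $a-u-bv\ge a-2\eta$ for $x\ge Y(t)+R$. Define $\ell$ by $d\pi^2/\ell^2=a-2\eta-s^2/(4d)$, and put $y=x-Y(t)-R$.

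By \eqref{seed} and Lemma \ref{har}(ii) with $\tau=0$, there is $\ep>0$, independent of $n,\beta,\mu$, such that $u(t_n,\cdot)\ge\ep$ for $0\le y\le\ell$ when $\beta\ge N$. The function $\phi(y)=\ep e^{-sy/(2d)}\sin(\pi y/\ell)$ satisfies $d\phi''+s\phi'+(a-2\eta)\phi=0$, and $\beta|\phi'(\ell)|>s$ for large $\beta$. So $u\ge\phi(y)$ for $0\le y\le\ell$ on each interval $[t_n,t_{n+1})$. A second use of Lemma \ref{har}(ii) gives
\begin{equation}\label{uY}
u(t,Y(t))\ge\kappa\qquad\text{for }t\ge1 .
\end{equation}
In particular $Y<g$ for $t\ge1$, so $h\le g+L$.

We claim that $v\le C\hat u^\gamma$ for $x\ge Y(t)$ and $t\ge T'$. Suppose $v(t,x)>0$ and write $v(t,x)=Me^{1-\tau}$ with $\tau\ge1$. If $\tau\le t-1$, we apply $v_t-v_{xx}\le Mv$ to the bound \eqref{vY} at time $t-\tau$ and get
\[Me^{1-\tau}\le Ce^{(M+1)\tau-(x-Y(t-\tau))/2}.\]
Thus $0\le x-Y(t-\tau)\le C\tau$. Now \eqref{uY} and Lemma \ref{har}(ii) give $\kappa^2\le Ce^{C\tau}\hat u(t,x)$, that is, $v\le C\hat u^\gamma$. If $\tau>t-1$, then $v\le Me^{2-t}\le\beta^{-\gamma/2}$ for $t\ge T'$. This proves the claim.

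Therefore $a-u-bv\ge a-C\hat u^\gamma$ for $x\ge Y(t)$ and $t\ge T'$. Take $s_\beta,\Phi$ from Lemma \ref{low} with $\theta=a$ and the constant $\kappa$ of \eqref{uY}. Compare $u$ with $\Phi(x-Y(T')-s_\beta(t-T'))$ in the region $x\ge Y(t)$, which only shrinks at the jumps. We conclude that
\begin{equation}\label{glow}
g(t)\ge s_\beta t-C',\qquad h(t)\le g(t)+C',
\end{equation}
where $s_\beta=2\sqrt{da}\,\omega(\beta)+O(\ln^{-3}\beta)$. With \eqref{rough} and \eqref{kexp}, this gives $S(g)$.

\step{Step 4: The prey in case {\rm(v)}.} Let $\Lambda=\ln\beta$. For a constant $p$ to be fixed, put $P=p+1$ and
\[\eta=\Lambda^{-3},\qquad L=\Lambda-p\ln\Lambda,\qquad R=8\ln\Lambda,\qquad \frac{s^2}4=1+c\eta-\frac{\pi^2}{L^2}.\]
Below, $\beta$ is large in terms of $p$, and the constants $C,C_0$ do not depend on $p$. Since $\mu\le e^L/\Lambda$ and $s(L-2)/2\ge L-3$, \eqref{upc} holds and Step 2 applies. Again $a-u-bv\ge a-2\eta$ for $x\ge X(t):=Y(t)+R$.

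Define $\ell$ by $d\pi^2/\ell^2=a-3\eta-s^2/(4d)$. As $da=1$, this reads $d^2\pi^2/\ell^2=\pi^2/L^2-(c+3d)\eta$, so $\ell=dL+O(1)$. Let $\vp(y)=e^{sy/(2d)}\sin(\pi y/\ell)$ on $[0,\ell]$, and $\vp=0$ elsewhere. Then $d\vp''-s\vp'=-(a-3\eta)\vp$ in $(0,\ell)$. Since $s\le2$, both $\vp$ and $\int\vp$ are at most $Ce^L=C\beta\Lambda^{-p}$. On $[t_n,t_{n+1})$ put
\[J(t)=\int_\R u(t,x)\vp(x-X(t))\,dx,\qquad I(t)=J(t)+\frac d\beta\int_0^{g(t)-X(t)}\vp(y)\,dy .\]
Integrating by parts, and dropping the nonnegative terms at $y=0$ and $y=\ell$, we get $J'\ge\eta J-\frac d\beta g'\vp(g-X)$. Hence
\[0\le I-J\le C\Lambda^{-p},\qquad I'\ge\eta J-\frac{ds}\beta\vp(g-X)\ge\eta\,(I-C\Lambda^{3-p}).\]

Suppose $t_n+R<t_{n+1}$. By \eqref{seed} and Lemma \ref{har}(ii) with $\tau=R$, we have $u\ge\Lambda^{-C}$ at time $t_n+R$ for $1\le x-X\le2$. So $I(t_n+R)\ge\Lambda^{-C_0}$. Fix $p=C_0+4$. Then $I$ is nondecreasing on $[t_n+R,t_{n+1})$, so $J>0$ and $g>X$ there. For the remaining $t\in[t_n,t_{n+1})$ we have $g(t)\ge x_n\ge Y(t)-C'$. Thus $g\ge Y-C'$ at all times, and by \eqref{vY} the inequalities \eqref{glow} hold with
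\[s_\beta=s=2\omega(\beta)+O(\Lambda^{-3}\ln\Lambda).\]
With \eqref{rough} and \eqref{kexp}, this gives $S(g)$.

\step{Step 5: The predator in cases {\rm(ii)--(v)}.} Take $T',\ell'$ from Lemma \ref{deficit}. By Theorem \ref{t3} we may enlarge them so that $h(T')>\ell'$ and $v\ge1/2$ on $[0,h(t)-\ell']$ for $t\ge T'$. Suppose that $g-h\ge\ell'$ on an interval $[\tau,t]\subset[T',\infty)$. Then $1-v+cu\ge1+ac-C\hat v^\gamma$ wherever $v>0$ during this interval. Lemma \ref{low} with $\theta=1+ac$ and $\kappa=1/2$ yields
\[h(t)\ge h(\tau)-\ell'+s_\mu(t-\tau),\qquad s_\mu=2\sqrt{1+ac}\,\omega(\mu)+O(\ln^{-3}\mu).\]
Given $t\ge T'$, take the least such $\tau$, or $\tau=t$ if $g(t)-h(t)<\ell'$. Then $g(\tau)-h(\tau)\le C'$, and so
\begin{equation}\label{catch}
h(t)\ge\min_{T'\le\tau\le t}\{g(\tau)+s_\mu(t-\tau)\}-C'.
\end{equation}
By \eqref{rough}, \eqref{glow} and \eqref{catch},
\[S(h)\subset\big[\min\{s_\beta,s_\mu\},\ \min\{\bar k_\beta,\bar k_\mu\}\big].\]
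This proves (iii). In case (iv) we have $s_\beta>\bar k_\mu$, so $g-h\to\infty$ and Corollary \ref{lead} completes the proof.

In cases (ii) and (v), choose $\ep>0$ with $k(\beta,d,a+\ep)<s_\mu$. For large $\tau$ we have $u(\tau,\cdot)\le a+\ep/2$. Comparison with the semi-wave for $\theta=a+\ep$, placed a fixed distance ahead of $g(\tau)$, gives $g(t)\le g(\tau)+s_\mu(t-\tau)+C'$ for all $t\ge\tau\ge T'$. Now \eqref{catch} gives $h\ge g-C'$, and $g-h$ is bounded by \eqref{glow}.
\end{proof}

\section{Asymptotic speeds of $g,h$ for fixed moving parameters}

We first show that the speeds are not determined by the six parameters. In particular, $N$ in Theorem \ref{t5} must depend on the initial data.

\begin{theo}\label{t61}
{\rm(i)} Let $h_0\ge\pi/2$ and $k(\beta,d,a-b)<\ud k_\mu$. For all small $\ep>0$, the solution with initial data $(\ep u_0,v_0)$ satisfies $h'(t)\to\ud k_\mu$ and $\limsup_{t\to\infty}g(t)/t\le k(\beta,d,a-b)$.

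{\rm(ii)} Let $0<d(a-b)<1<da$. For all large $\beta,\mu$, problem \eqref{1.1} has two solutions with the same $g_0,h_0,v_0$ and with $g_\infty=h_\infty=\infty$, such that $S(g),S(h)\subset(2,\infty)$ for one and $S(g),S(h)\subset[0,2)$ for the other.
\end{theo}

\begin{proof}
(i) Choose $\delta>0$ such that $s:=k(\beta,d,\theta)<\ud k_\mu$ for $\theta=(a-b)^++b\delta$, and let $q$ be the corresponding semi-wave. The predator lies above the solution of its one-species problem. By Proposition \ref{p1} there is $T$, independent of $\ep$, such that $sT\ge g_0+2$ and $v\ge1-\delta$ on $[0,st+1]$ for $t\ge T$.

The quantity $Q=\int_0^gu\,dx+\frac d\beta(g-g_0)$ satisfies $Q'\le aQ$, and $u\le\ep e^{at}\|u_0\|_\infty$. So $g(T)\le g_0+1$ and $u(T,\cdot)\le q(1)$ for small $\ep$. For $t\ge T$, comparison gives $u\le q(st-x)$ and $g(t)\le st$ as long as $g(t)\le st+1$, hence for all $t\ge T$. Thus $h-g\to\infty$, and Corollary \ref{lead} applies.

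(ii) Fix initial data with $h_0\ge\pi/2$ and $g_0>\frac\pi2\sqrt{d/(a-b)}$. Theorem \ref{t5} gives the first solution. Part (i) and Lemma \ref{spread} give the second.
\end{proof}

For weak predation the speeds exist and are unique.

\begin{theo}\label{t62}
Fix $a,c,d,\beta,\mu$ with $\bar k_\beta\notin\{\ud k_\mu,\bar k_\mu\}$. There is $b_0>0$ such that for each $b\in(0,b_0)$ there are numbers $s_g,s_h$ with the following property. Every solution with $g_\infty=h_\infty=\infty$ satisfies
\[g'(t)\to s_g,\qquad h'(t)\to s_h,\]
and $u(t,g(t)-\cdot)$ and $v(t,h(t)-\cdot)$ converge locally uniformly to profiles independent of the initial data. Moreover $s_g=\bar k_\beta+O(b)$, and:

{\rm(i)} $s_h=\ud k_\mu$ if $\bar k_\beta<\ud k_\mu$;

{\rm(ii)} $s_h=s_g$, and $g-h$ has a finite limit, if $\ud k_\mu<\bar k_\beta<\bar k_\mu$;

{\rm(iii)} $s_h=\bar k_\mu+O(b)$ if $\bar k_\beta>\bar k_\mu$.
\end{theo}

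The proof rests on a lemma about the scalar problem
\begin{equation}\label{sc}
\left\{\begin{array}{ll}
W_t=DW_{yy}-\sigma W_y+W\big(r(y+z(t))-W+E(t,y)\big),\ \ &t\in\R,\ y>0,\\
W(t,0)=0,\qquad\sigma(t)=\nu W_y(t,0),&t\in\R.
\end{array}\right.
\end{equation}
Let $q_a$ be the semi-wave for $(\beta,d,a)$, extended by zero to $y<0$. We consider two cases, in which $E$ and $f$ are bounded continuous perturbations:

(a) $r\equiv\theta>0$, $k=k(\nu,D,\theta)$ and $z\equiv f\equiv0$;

(b) $D=1$, $\nu=\mu$, $r=1+cq_a$, $\theta=1+ac$, $k=\bar k_\beta$ and $z'=k-\sigma+f(t)$.

\noindent Given $K,\ell,\eta>0$, we call a solution \emph{admissible} if $0\le W\le K$, $\sigma\le K$, $|z|\le K$, and $\max_{|y-y_0|\le\ell}W(t,y)\ge\eta$ for all $t$ and all $y_0\ge\ell$. Below, $\|\cdot\|$ is the supremum norm.

\begin{lem}\label{stab}
Given $K,\ell,\eta$, there are $\ep_0,C>0$ such that any two admissible solutions with $\|E_i\|+\|f_i\|\le\ep_0$ satisfy
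\[\Delta_W:=\|W_1-W_2\|+\|W_{1y}-W_{2y}\|+\|z_1-z_2\|\le C\big(\|E_1-E_2\|+\|f_1-f_2\|\big).\]
\end{lem}

This lemma is proved in the appendix.

\begin{proof}[Proof of Theorem \ref{t62}]
Let $b(1+ac)\le a/2$. In this proof, constants are independent of $b$ and of the initial data.

\step{Step 1: The limit set.} Put
\[U=u(t,g(t)-y),\quad\tilde V=v(t,g(t)-y),\quad V=v(t,h(t)-y),\quad\tilde U=u(t,h(t)-y),\]
and $z=g-h$, $\sigma_g=g'$, $\sigma_h=h'$. Let $\mathcal S_b$ consist of all limits of time translates of these functions along sequences $t_n\to\infty$, for all solutions with $g_\infty=h_\infty=\infty$. We allow $z\equiv\pm\infty$. The set $\mathcal S_b$ is invariant under time shifts, so convergence follows once we show that it has only one element.

For large $t$ we have $w,|m|\le M_0$, with $M_0$ depending only on $a,c$. On $[t-1,t]\times(-\infty,\rho(t)]$, compare $w$ with the solution of $\bar w_t=D\bar w_{xx}+M_0\bar w$ that starts from $M_0$ and vanishes at the right end. This gives $\rho'(t)\le\nu M_0e^{M_0}/\sqrt{\pi D}$. So the norm in \eqref{reg} has a uniform bound for large $t$. Also $a-u-bv\ge a/3-u$ for large $t$. By Lemma \ref{pers}, the components $U,V$ of all elements of $\mathcal S_b$ satisfy the admissibility conditions on $W,\sigma$ with uniform constants.

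Now $U$ solves \eqref{sc} in case (a) with $\theta=a$ and $E=-b\tilde V$. Lemma \ref{stab}, applied to $U$ and $q_a$, gives
\begin{equation}\label{close}
\|U-q_a\|+\|U_y-q_a'\|+\|\sigma_g-\bar k_\beta\|\le Cb .
\end{equation}

\step{Step 2: Cases {\rm(i)} and {\rm(iii)}.} By \eqref{rough} and \eqref{close}, $z\equiv-\infty$ in case (i), and $z\equiv+\infty$ in case (iii) for small $b$. The leading species is then its one-species semi-wave, as in Corollary \ref{lead}. Let $W$ be the trailing species and $\sigma$ the speed of its front. Seen from that front, the other species $Z$ solves
\[Z_t=D_1Z_{yy}-\sigma Z_y+Z(\theta_1-Z+\alpha W)\quad\text{in }\R^2,\qquad\inf Z>0.\]
In case (i), $Z=\tilde V$, $(D_1,\theta_1,\alpha)=(1,1,c)$, $1\le Z\le1+ac$ and $\|Z_y\|\le C$. In case (iii), $Z=\tilde U$, $(D_1,\theta_1,\alpha)=(d,a,-b)$ and $a-b(1+ac)\le Z\le a$, so that $\|Z_y\|\le Cb$.

For two elements of $\mathcal S_b$, the function $R=\ln(Z_1/Z_2)$ satisfies
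\[R_t-D_1R_{yy}+\big(\sigma_1-D_1(\ln Z_1Z_2)_y\big)R_y+\bar ZR=\alpha(W_1-W_2)-(\sigma_1-\sigma_2)\frac{Z_{2y}}{Z_2},\]
with $\bar Z$ between $Z_1$ and $Z_2$. By the maximum principle,
\[\|Z_1-Z_2\|\le C(|\alpha|+\|Z_{2y}\|)\Delta_W.\]
The function $W$ solves \eqref{sc} in case (a), with $(\theta,E)=(a,-bZ)$ in case (i) and $(\theta,E)=(1+ac,c(Z-a))$ in case (iii). Either way $\|E_i\|\le Cb$ and $\|E_1-E_2\|\le Cb\Delta_W$. For small $b$, Lemma \ref{stab} gives $\Delta_W=0$, and then $Z_1=Z_2$. Applied to $W$ and the semi-wave, it also gives $s_h=\bar k_\mu+O(b)$ in case (iii).

\step{Step 3: Case {\rm(ii)}.} Take $b_n\to0$ and elements of $\mathcal S_{b_n}$ with $z_n(0)\to+\infty$. Then $\tilde U_n\to a$ locally uniformly, by \eqref{close} or by the bounds on $Z$ in Step 2. So $V_n$ tends to an admissible solution in case (a) with $\theta=1+ac$ and $E=0$. This solution is the semi-wave, and hence $\sigma_{h,n}(0)\to\bar k_\mu$. In the same way $\sigma_{h,n}(0)\to\ud k_\mu$ if $z_n(0)\to-\infty$.

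Together with \eqref{close}, this gives $K,\delta>0$ such that, for small $b$, all elements of $\mathcal S_b$ satisfy $(\sigma_g-\sigma_h)\,{\rm sgn}\,z\le-2\delta$ whenever $|z|\ge K$. For an actual solution and large $t$, it follows that $|g-h|'\le-\delta$ whenever $|g-h|\ge K$. Therefore $|z|\le K$ on $\mathcal S_b$.

Now $U$ solves \eqref{sc} in case (a) with $E=-bV(t,y-z)$, and $(V,z)$ solves it in case (b) with
\[E=c(U-q_a)(t,y+z),\qquad f=\sigma_g-\bar k_\beta.\]
The function $V$ is uniformly Lipschitz in $y$, and $U-q_a$ has Lipschitz constant at most $Cb$. For two elements of $\mathcal S_b$, Lemma \ref{stab} gives $\Delta_U\le Cb\Delta_V$ and $\Delta_V\le C(\Delta_U+b\Delta_V)$, where $\Delta_V$ includes $\|z_1-z_2\|$. For small $b$ both vanish.
\end{proof}

\section{Discussion}

{\bf(A)} However strong the interaction is, the two species settle at constant densities behind their fronts. Any lasting oscillation is confined to a layer of bounded width around a front.

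{\bf(B)} For large moving parameters, the outcome of the race is decided by $da$. If $da<1$, the predator leads and the prey invades a habitat with predator density $1$. If $da>1+ac$, the prey leads and the predator invades a habitat with prey density $a$. In both cases the upper bound of \cite{WZ} for the trailing front is the true limit. If $1<da<1+ac$, the predator catches the prey but cannot leave it behind. When also $b\ge a$, the prey dies out at every fixed place and yet survives forever in a moving strip of bounded width.

{\bf(C)} The limiting speed of the prey in \eqref{1.2} jumps at $da=1$. At that value, parts (i) and (v) of Theorem \ref{t5} show that both one-sided limits are attained. When $d(a-b)<1<da$, a prey that starts out too sparse is overtaken and never recovers the lead.

{\bf(D)} Some questions remain. We have not treated the window $d\mu/a\le\beta<\mu(\ln\beta)^P$ at $da=1$, or the two resonant values in Theorem \ref{t62}. For general $b$ we have not proved that a trailing or locked front has a limiting speed. Theorem \ref{t5} only confines its lower and upper speeds to an interval whose length is of the order of the stated error.

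\section*{Appendix. Proof of Lemma \ref{stab}}
\renewcommand\theequation{A.\arabic{equation}}\setcounter{equation}{0}

Admissible solutions with $\|E\|+\|f\|\le1$ are locally compact by $L^p$ estimates. Suppose $\|E_n\|\to0$ and $y_n\to\infty$. Then the translates $W_n(t+t_n,y+y_n)$ tend to an entire solution of the logistic equation with bounded drift and positive infimum, that is, to the constant $\theta$. In particular, if $E=0$, then $W\to\theta$ as $y\to\infty$, uniformly in $t$.

\step{Step 1: For $E=f=0$ there is at most one admissible solution. It is a steady state $(q,z_0)$ with $\sigma=k$ and $q'>0$.} In case (a) this is Proposition \ref{p2}. In case (b) we use the sliding method. For two solutions put $\rho_i=kt-z_i$ and $w_i(t,x)=W_i(t,\rho_i(t)-x)$, extended by zero. They solve
\[w_t=Dw_{xx}+w\big(r(kt-x)-w\big)\]
with the Stefan condition. As $r$ is nondecreasing, $w^\xi(t,x)=w_2(t,x-\xi)$ is an upper solution for $\xi\ge0$.

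Suppose that $w^\xi\ge3\theta/4$ on the set $\{w_1>w^\xi\}$. Then $(w_1-w^\xi)^+$ is a bounded subsolution of $\phi_t=D\phi_{xx}-\frac\theta2\phi$ in $\R^2$, so the set is empty. This observation gives $w_1\le w^\xi$ for large $\xi$. Let $\xi^*\ge0$ be the least number such that $w_1\le w^\xi$ for all $\xi\ge\xi^*$, and suppose $\xi^*>0$. Choose $R>K$ such that $w^\xi\ge3\theta/4$ for all $\xi\ge0$ and $x\le kt-R$.

If $w^{\xi^*}-w_1$ had a positive infimum on the strip $kt-R\le x\le\rho_1(t)$, the observation would allow us to decrease $\xi^*$. So, after passing to a limit of translates $(t+t_n,x+kt_n)$, the two functions touch at a point $(0,x_*)$ with $x_*\le\rho_1(0)$. If $x_*=\rho_1(0)$, then $\rho_2+\xi^*-\rho_1$ has a zero minimum at $t=0$, so the speeds and hence the slopes agree there. The strong maximum principle or Hopf's lemma gives $w_1=w^{\xi^*}$ for $t\le0$ and $x<\rho_1(t)$. This is impossible, because $r(y+\xi^*)>r(y)$ for $y>0$.

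Thus $\xi^*=0$, and by symmetry $w_1=w_2$. Uniqueness makes $(W,z)$ independent of $t$, and $\xi^*=0$ gives $q'\ge0$. From now on write $r$ for $r(\cdot+z_0)$, and put $\mathcal L=D\partial_{yy}-k\partial_y+r-2q$. Then $\mathcal Lq'=-r'q\le0$ and $q'(0)=k/\nu$, so $q'>0$.

\step{Step 2: The linearized problem.} Suppose that $P$ and $P_y$ are bounded and
\begin{equation}\label{lin}
P_t=\mathcal LP-\nu P_y(t,0)\,q'+\zeta(t)\,r'q\ \ \ (t\in\R,\ y>0),\qquad P(t,0)=0.
\end{equation}
In case (b), suppose also that $\zeta$ is bounded and $\zeta'=-\nu P_y(t,0)$. In case (a), $\zeta$ does not enter \eqref{lin}, and we define
\[\zeta(t)=\Big(\frac{Dq'(0)}\nu+\int_0^\infty q'^2e^{-ky/D}dy\Big)^{-1}\int_0^\infty Pq'e^{-ky/D}dy .\]
This function is bounded, and integration by parts shows that again $\zeta'=-\nu P_y(t,0)$. We claim that $P\equiv0$ and $\zeta\equiv0$.

The function $\tilde P=P-\zeta q'$ is bounded and solves $\tilde P_t=\mathcal L\tilde P$. So $\psi=\tilde P/q'$ satisfies
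\[\psi_t=D\psi_{yy}+\Big(\frac{2Dq''}{q'}-k\Big)\psi_y-\frac{r'q}{q'}\psi,\qquad\psi_t(t,0)=k\psi_y(t,0).\]
Choose $R$ with $r-2q\le-\theta/2$ for $y\ge R$, and suppose that $\lambda:=\sup_{\R\times[0,R]}\psi>0$. The maximum principle for $\tilde P-\lambda q'$ in $y>R$ gives $\psi\le\lambda$ everywhere. Passing to a limit of time translates, we may assume that $\psi(0,y_*)=\lambda$ for some $y_*\in[0,R]$. If $y_*=0$, then $\psi_t=0$ and hence $\psi_y=0$ at that point.

By the strong maximum principle or Hopf's lemma, $\psi\equiv\lambda$ for $t\le0$. In case (b) this contradicts $r'\not\equiv0$. In case (a) it forces $P=0$ for $t\le0$, because $P(t,0)=0$; then $\zeta=0$ and $\lambda=0$, again a contradiction. So $\psi\le0$, and likewise $\psi\ge0$. Since $\psi(t,0)=-\zeta(t)$, the claim follows.

\step{Step 3: The estimate.} If the lemma fails, there are pairs of admissible solutions with distances $\Delta_n>0$ such that
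\[\|E_i^n\|+\|f_i^n\|\to0,\qquad\|E_1^n-E_2^n\|+\|f_1^n-f_2^n\|=o(\Delta_n).\]
By Step 1 and the remark preceding it, $(W_i^n,W_{iy}^n,z_i^n)\to(q,q',z_0)$ uniformly. Put $P^n=(W_1^n-W_2^n)/\Delta_n$ and $\zeta^n=(z_1^n-z_2^n)/\Delta_n$. Dropping the index $n$, we have
\begin{align*}
P_t-DP_{yy}={}&-\sigma_1P_y-\nu P_y(t,0)W_{2y}+\big(r(y+z_1-z_0)+E_1-W_1-W_2\big)P\\
&+W_2\,\big(r(y+z_1-z_0)-r(y+z_2-z_0)+E_1-E_2\big)/\Delta ,
\end{align*}
and in case (b) also $\zeta'=-\nu P_y(t,0)+o(1)$. The right sides are uniformly bounded, so $P^n$, $P_y^n$ and $\zeta^n$ are equicontinuous. After time shifts, there are $y_n$ with $|P^n|+|P^n_y|+|\zeta^n|\ge1/4$ at $(0,y_n)$.

Since $r$ is Lipschitz, and $C^1$ except at one point, the local limit of $(P^n,\zeta^n)$ solves \eqref{lin}. It vanishes by Step 2. Hence $\zeta^n(0)\to0$ and $y_n\to\infty$. As $q'$ and $r'$ tend to $0$ at infinity, $P^n(t,y+y_n)$ then converges to a nonzero bounded solution of $P_t=DP_{yy}-kP_y-\theta P$ in $\R^2$. The maximum principle excludes this.\hfill$\Box$

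\end{document}
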